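# Attracting slow rhythms are generic in large rings of delay-coupled oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies of three neural models suggest that delayed coupling generically produces a slow modulation of fast oscillations. We prove this for all sufficiently large rings. For any stable oscillator and an open and dense set of couplings, the full delay-differential network has an attracting two-torus, with a modulation period of order $1/g$, on a sequence of delay intervals. Here $g$ is the coupling strength, and the intervals fill a fraction of the delay range that does not vanish as $g\to0$. For each ring size $N\ge3$, the same conclusion holds generically for at least one sign of the coupling. For delays shorter than one period we give explicit criteria, one of which yields attracting tori with about $(3N^2/8\pi^2)^{1/3}$ slow phases.

**Relevance to life sciences.** Slow rhythms can arise in a circuit whose cells have no slow process of their own. The results show that, in large rings, this requires no special cell or synapse model. The criteria involve only the phase interaction function, which is determined by the phase response curve and the synaptic input.

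**Mathematical content.** We prove a phase reduction whose error is uniform for delays up to a small multiple of $1/g$. We then compute, for every $N$, the cubic normal form at a delay where all Fourier modes of a traveling wave lose stability together. The squared amplitudes obey Lotka–Volterra equations, whose stable equilibria give attracting tori of the delay equation.

## 1. Introduction

Transmission delays change the phase relations of coupled neural oscillators and can keep them from settling. Qie, Martin, Liu and Pedersen [1] found such slow rhythms in inhibitory rings of FitzHugh–Nagumo, Morris–Lecar and neural mass units. They used numerical continuation of a first-order phase model for three cells, and simulations for five, seven and nine cells. From these examples they concluded that the phenomenon is generic. A later numerical study [2] covers more parameters of the three-cell network. Neither work proves genericity or the existence of the rhythms in the delay equation.

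Several related results are known. Campbell and Wang [3] determined the linear stability of traveling waves for an arbitrary interaction function; see also [4]. Their formula shows that, on a nearest-neighbor ring, all modes become unstable at the same delay. The ordinary Hopf theorem therefore does not apply when $N\ge4$. Nonlinear analyses are available for three and four globally coupled oscillators with two harmonics [5, 6], and for twisted states in particular continuum Kuramoto models [7, 8]. It is also known that a delay differs from a phase shift beyond first order [9, 10, 11].

Here we resolve the simultaneous instability for every ring size and an arbitrary interaction function. Genericity then follows from two observations. First, the part of the delay that is not a phase shift makes the longest spatial mode unstable before the others. Second, a large ring has so many traveling waves that, for one of them, this mode bifurcates supercritically.

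Some of the methods are borrowed. The reduction adapts the Ryabov–Driver construction of inertial manifolds for small delays [12]. The use of cyclic symmetry to exclude resonances follows Rink's treatment of the Fermi–Pasta–Ulam chain [13]. The recurrence of modulated waves as the delay increases is known for systems with rotational symmetry [14].

Section 2 gives the phase model, and Section 3 derives the amplitude equations. Section 4 contains the main result, Theorem 4.1. Section 5 treats short delays, Section 6 gives an inhibitory example, and Section 7 discusses what remains open.

## 2. Derivation of a phase model that is uniform in the delay

We study the network of [1],

$$
\dot X_j(t)=F(X_j(t))+g\sum_{l=j\pm1}G\big(X_j(t),X_l(t-\rho)\big),\qquad j\in\mathbb Z_N,
\tag{2.1}
$$

with $X_j\in\mathbb R^n$, $N\ge3$, $g,\rho>0$, and $F,G$ of class $C^\infty$. The equation $\dot X=F(X)$ is assumed to have a hyperbolic attracting cycle $X^0$, and time is scaled so that its period is $2\pi$. Let $\Theta$ be the asymptotic phase and $Z(\phi)=\nabla\Theta(X^0(\phi))$ the phase response curve. The interaction function is

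$$
H(\vartheta)=\frac1{2\pi}\int_0^{2\pi}Z(\phi)\cdot G\big(X^0(\phi),X^0(\phi+\vartheta)\big)\,d\phi .
$$

An invariant set of (2.1) is called *attracting* if it is asymptotically stable in the space of continuous histories.

Put $\sigma=g\rho$ and $\mathbf 1=(1,\dots,1)$. Define vector fields on $\mathbb T^N$ by

$$
P^0_j(\theta)=\sum_{l=j\pm1}H(\theta_l-\theta_j-\rho),\qquad
P_j(\theta)=\sum_{l=j\pm1}H\big(\theta_l-\theta_j-\rho-\sigma P^0_l(\theta)\big).
$$

The field $P^0$ is the model used in [1]. The extra term in $P$ accounts for the drift of the presynaptic phase during transmission. We call a vector field *symmetric* if it is equivariant under cyclic shifts of the indices and under $\theta\mapsto\theta+s\mathbf 1$.

**Proposition 2.1.** *There are $\delta_0,C>0$ such that, whenever $g\le\delta_0$ and $\sigma\le\delta_0$, the network (2.1) has an invariant $N$-torus $\mathcal M$. In coordinates $\theta_j=\Theta(X_j)+O(g)$, the flow on $\mathcal M$ is*

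$$
\dot\theta=\mathbf 1+g\,[P(\theta)+R_1(\theta)+R_2(\theta)],
\tag{2.2}
$$

*where $R_1$ is symmetric, $\|R_1\|_{C^2}\le C(g+\sigma^2)$ and $\|R_2\|_{C^2}\le Cg^2$. Every compact invariant set that is asymptotically stable for (2.2) is attracting for (2.1).*

Corrections of order $\sigma$ appear in the expansions of [10, 11]. What we need in addition is that $C$ does not depend on $\rho$. The proof is in Appendix A.

## 3. Amplitude equations near a traveling wave

A traveling wave has constant phase differences $\theta_{j+1}-\theta_j=u$, with $u\in\frac{2\pi}{N}\mathbb Z$. Given a phase lag $\eta_0$, put

$$
p_\pm=\pm u-\eta_0,\qquad a_r=H^{(r)}(p_+),\qquad b_r=H^{(r)}(p_-).
$$

We call $(u,\eta_0)$ a *critical wave* if

$$
a:=a_1=-b_1\ne0,\qquad a_2+b_2\ne0 .
$$

The equality is the stability boundary found in [3]. The last inequality says that the delay crosses it transversally. Two numbers govern the nonlinear behavior:

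$$
\alpha=\frac{a_3+b_3}{4},\qquad \beta=\frac{a_2^2-b_2^2}{4a}.
$$

Let $\mathcal K=\frac{2\pi}N\mathbb Z\cap(0,\pi]$. For $k\in\mathcal K$, define $d_k=2-2\cos k$, $\omega_k=2a\sin k$, and

$$
s_k=\begin{cases}\alpha d_k+\beta(3-d_k),&k<\pi,\\ 8\alpha/3,&k=\pi,\end{cases}
\qquad c_k=2\alpha d_k+2\beta(2-d_k).
\tag{3.1}
$$

With $\Omega=H(p_+)+H(p_-)$ and an integer $m$, we describe the delay by

$$
\Delta=\rho(1+g\Omega)-\eta_0-2\pi m,\qquad \mu=\tfrac12(a_2+b_2)\Delta,\qquad \nu=a^2\sigma .
\tag{3.2}
$$

For $(\mu,\nu)$ near $\varepsilon(\hat\mu,\hat\nu)$, the amplitude equations are

$$
\frac{dI_k}{d\tau}=2I_k\Big(d_k[\hat\mu+(4-d_k)\hat\nu]-s_kI_k-c_k\sum_{l\in\mathcal K,\ l\ne k}I_l\Big),\qquad k\in\mathcal K .
\tag{3.3}
$$

**Theorem 3.1.** *Let $(u,\eta_0)$ be a critical wave and $I^*$ a nonnegative, linearly stable equilibrium of (3.3). Let $M$ be the number of $k<\pi$ with $I^*_k>0$. Then the following holds for all sufficiently small $\delta>0$. If*

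$$
0<\varepsilon<\delta,\qquad g<\delta\varepsilon,\qquad |\mu-\varepsilon\hat\mu|+|\nu-\varepsilon\hat\nu|<\delta\varepsilon
\tag{3.4}
$$

*for some $\varepsilon$ and $m$, then (2.1) has an attracting invariant $C^1$ torus of dimension $M+1$. On it,*

$$
\Theta(X_{j+1})-\Theta(X_j)=u+\sqrt\varepsilon\Big[\sum_{k<\pi}2\sqrt{I_k^*}\cos(kj+\phi_k(t))+(-1)^j\sqrt{2I^*_\pi}+o(1)\Big],
\tag{3.5}
$$

*where $\dot\phi_k=g(\omega_k+O(\varepsilon))$. The error $o(1)$ tends to zero uniformly as $\delta\to0$. The term with $I_\pi^*$ is absent for odd $N$.*

*Proof.* Near the wave, write $\theta_j=\psi+ju+\xi_j$ with $\sum\xi_j=0$, and set

$$
x_j=\xi_{j+1}-\xi_j=\sum_k z_ke^{ikj}.
$$

In Fourier sums, indices run over the nonzero multiples of $2\pi/N$ modulo $2\pi$, and $z_{-k}=\bar z_k$. The cyclic shift multiplies $z_k$ by $e^{ik}$. Hence a symmetric vector field has three properties:

- it does not depend on $\psi$;
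- its $z$-component vanishes at $z=0$ and has a diagonal linear part;
- its $\psi$-component has no linear term, and its quadratic part is a combination of the $|z_k|^2$.

*Step 1: resonances.* At $\Delta=\sigma=0$, the field $P$ gives

$$
x_j'=H(p_++x_{j+1})-H(p_++x_j)+H(p_--x_j)-H(p_--x_{j-1}).
$$

In Fourier coordinates, with sums over ordered indices, this is

$$
z_k'=i\omega_kz_k+Q_k\sum_{p+q=k}z_pz_q+T_k\sum_{p+q+r=k}z_pz_qz_r+O(|z|^4),
$$

where

$$
Q_k=i\sin\tfrac k2\,\big(a_2e^{ik/2}+b_2e^{-ik/2}\big),\qquad
T_k=\tfrac16\big[a_3(e^{ik}-1)-b_3(1-e^{-ik})\big].
$$

In particular, $\operatorname{Re}T_k=-\alpha d_k/3$. The frequencies satisfy

$$
\begin{aligned}
\omega_p+\omega_q-\omega_{p+q}&=8a\sin\tfrac p2\,\sin\tfrac q2\,\sin\tfrac{p+q}2,\\
\omega_p+\omega_q+\omega_r-\omega_{p+q+r}&=8a\sin\tfrac{p+q}2\,\sin\tfrac{q+r}2\,\sin\tfrac{p+r}2 .
\end{aligned}
$$

The first expression never vanishes, because $p$, $q$ and $p+q$ are nonzero. The second vanishes only when two indices add to zero. Thus, for every $N$, an equivariant polynomial change of variables removes all quadratic terms, and all cubic terms except $z_k|z_l|^2$.

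*Step 2: the cubic coefficients.* The quadratic terms are removed by substituting $z_k+\sum_{p+q=k}B(p,q)z_pz_q$ for $z_k$, where

$$
B(p,q)=\frac{Q_{p+q}}{i(\omega_p+\omega_q-\omega_{p+q})}
=\frac{a_2e^{i(p+q)/2}+b_2e^{-i(p+q)/2}}{8a\sin\frac p2\sin\frac q2}.
$$

The cubic part then becomes

$$
T_k\sum_{p+q+r=k}z_pz_qz_r+2Q_k\sum_{\substack{p+q+r=k\\ p+q\ne0}}B(p,q)z_pz_qz_r .
$$

Removing its nonresonant monomials leaves the others unchanged.

For $0<k<\pi$, the coefficient of $z_k|z_k|^2$ is $3T_k+2Q_kB(k,k)$. Its real part is

$$
-\alpha d_k-\beta\,\frac{\sin(3k/2)}{\sin(k/2)}=-s_k .
$$

For distinct $k,l\in\mathcal K$ with $l<\pi$, the coefficient of $z_k|z_l|^2$ is $6T_k+4Q_k[B(k,l)+B(k,-l)]$. Since

$$
B(k,l)+B(k,-l)=\frac{i\,(a_2e^{ik/2}-b_2e^{-ik/2})}{4a\sin\frac k2},
$$

this coefficient equals $6T_k-(a_2^2e^{ik}-b_2^2e^{-ik})/a$. Its real part is $-2\alpha d_k-4\beta\cos k=-c_k$.

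For even $N$, the variable $z_\pi$ is real. If $k<\pi$, the monomial $z_kz_\pi^2$ has half the coefficient just found. The monomial $z_\pi^3$ has coefficient $T_\pi=-4\alpha/3$. With $I_k=|z_k|^2$ for $k<\pi$ and $I_\pi=z_\pi^2/2$, we obtain exactly the nonlinear terms of (3.3).

*Step 3: unfolding.* Under (3.4), the quantities $\Delta$, $\sigma$ and $g$ are $O(\varepsilon)$, so Proposition 2.1 applies. The symmetric field $P+R_1$ differs from the field of Step 1 by $O(\varepsilon)$ in $C^2$.

On the wave, $P_l^0=\Omega+O(\varepsilon)$. The arguments of $H$ in $P$ are therefore $p_\pm-\Delta+O(\varepsilon^2)$. The values $A_\pm$ of $H'$ at these points satisfy

$$
A_\pm=\pm a+O(\varepsilon),\qquad A_++A_-=-2\mu+O(\varepsilon^2).
$$

The $k$th eigenvalue of $DP^0$ is $i\omega_k+O(\varepsilon)$. Hence that of $D(P+R_1)$ is

$$
\lambda_k=A_+(e^{ik}-1)+A_-(e^{-ik}-1)-i\sigma\omega_k\big(A_+e^{ik}+A_-e^{-ik}\big)+O(\varepsilon^2+g).
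$$

We have $A_+e^{ik}+A_-e^{-ik}=i\omega_k+O(\varepsilon)$ and $\omega_k^2=a^2d_k(4-d_k)$. It follows that

$$
\operatorname{Re}\lambda_k=d_k[\mu+(4-d_k)\nu]+O(\varepsilon^2+g),\qquad \operatorname{Im}\lambda_k=\omega_k+O(\varepsilon).
$$

Apply the fixed change of variables of Steps 1 and 2 to (2.2). Then put $z=\sqrt\varepsilon\,\zeta$ and $\tau=g\varepsilon t$, and form the $I_l$ from $\zeta$. This gives

$$
\begin{aligned}
\frac{d\zeta_k}{d\tau}&=\zeta_k\Big(i\varpi_k+d_k[\hat\mu+(4-d_k)\hat\nu]+\sum_{l\in\mathcal K}E_{kl}I_l\Big)+O(\sqrt\delta),\\
\frac{d\psi}{d\tau}&=\varpi_0+\sum_{l\in\mathcal K}E_{0l}I_l+O(\sqrt\delta).
\end{aligned}
\tag{3.6}
$$

Here $\varpi_k=\operatorname{Im}\lambda_k/\varepsilon$, so $\varpi_\pi=0$, and $\varpi_0$ is a real constant. The coefficients $E$ do not depend on $g$, $\rho$ or $\varepsilon$. Moreover $\operatorname{Re}E_{kk}=-s_k$, and $\operatorname{Re}E_{kl}=-c_k$ for $l\ne k$.

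The errors in (3.6) are estimated in $C^1$ on bounded sets of $\zeta$:

- the Taylor remainders and the nonlinear part of the $O(\varepsilon)$ perturbation contribute $O(\sqrt\varepsilon)$;
- the growth rates contribute $O(\delta+\varepsilon+g/\varepsilon)$;
- the term $R_2$ contributes $O(g^2\varepsilon^{-3/2})$.

Each of these is $O(\sqrt\delta)$ by (3.4).

*Step 4: persistence.* We use the following theorem [15, 16]. A compact, normally hyperbolic, attracting invariant manifold of a diffeomorphism persists under $C^1$-small perturbations. The perturbed manifold is $C^1$-close to the original one, is asymptotically stable, and is the maximal invariant set in a fixed neighborhood.

Let $\Phi$ be the time-one map of (3.6) with the errors and all constants $\varpi$ deleted. It commutes with the compact group $\mathcal R$ of independent rotations of $\psi$ and of the $\zeta_k$ with $k<\pi$. The set

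$$
\mathcal T=\{I=I^*,\ \zeta_\pi\ge0\}
$$

is an $\mathcal R$-orbit of dimension $M+1$, on which $\Phi$ acts by a rotation. Linear stability of $I^*$ gives exponential contraction in all normal directions. Thus $\mathcal T$ is normally hyperbolic and attracting for $R\circ\Phi$, for every $R\in\mathcal R$. By compactness, the admissible size of a perturbation can be chosen independently of $R$.

Passing to the frame that rotates with the frequencies $\varpi$ does not change the $C^1$ size of the errors. Hence the time-one map of (3.6) is $O(\sqrt\delta)$-close in $C^1$ to some $R\circ\Phi$, however large these frequencies are. It therefore has an asymptotically stable torus near $\mathcal T$.

Short time translates of this torus are invariant under the same map. By maximality, the torus is invariant under the flow. By Proposition 2.1, it is attracting for (2.1). Undoing the changes of variables, with $\phi_k=\arg\zeta_k$, gives (3.5). ∎

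## 4. Generic slow rhythms in ring networks

We say that the ring *supports slow rhythms* if there are constants $u$, $\eta_0$, $\gamma_1<\gamma_2$ and $m_0,\sigma_0,B_0,C>0$ with the following property. For every $g>0$ and every delay

$$
\rho=\frac{\eta_0+2\pi m}{1+\gamma g},\qquad m\in\mathbb Z,\quad m_0\le m\le\frac{\sigma_0}{g},\quad \gamma_1<\gamma<\gamma_2,
\tag{4.1}
$$

the network (2.1) has an attracting invariant two-torus on which

$$
\Theta(X_{j+1})-\Theta(X_j)=u+B_0\sqrt{g\rho}\,\Big[\cos\Big(\frac{2\pi j}{N}+\phi(t)\Big)+e_j(t)\Big],
$$

with $|e_j|\le\frac1{10}$ and $g/C\le|\dot\phi|\le Cg$.

No solution on such a torus is phase-locked. The first intervals in (4.1) stay bounded as $g\to0$, while the modulation period grows like $1/g$. The $m$th interval has length comparable to $gm$. The intervals therefore fill a fraction of $[0,2\pi\sigma_0/g]$ that is bounded below as $g\to0$.

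Consider the following condition on the interaction function.

**Hypothesis (H).** There are $p_+$ and $p_-$ such that
$$H'(p_+)=-H'(p_-)>0\qquad\text{and}\qquad |H''(p_+)|>|H''(p_-)|.$$

**Theorem 4.1.** *Give the smooth $2\pi$-periodic functions the $C^3$ topology.*

*(a) Hypothesis (H) defines an open and dense set. It holds for both $H$ and $-H$ whenever $H$ has two nondegenerate critical points with different values of $|H''|$.*

*(b) If (H) holds, there is $N_0$, depending only on $H$, such that every ring with $N\ge N_0$ supports slow rhythms.*

*(c) A ring of any size $N\ge3$ supports slow rhythms if it has a critical wave with $s_{2\pi/N}>0$. For each $N\ge3$ and an open and dense set of $H$, this is the case for at least one of the couplings $G$ and $-G$.*

*Proof.* We begin with the criterion in (c). Write $d$ and $s$ for $d_k$ and $s_k$ at $k=2\pi/N$. Take $\hat\nu=1$ and $\hat\mu=d-4+\chi$, with $\chi>0$. The growth rates in (3.3) become $d_k(\chi+d-d_k)$. There is an equilibrium with $I^*_{2\pi/N}=\chi d/s$ and all other components zero. Its Jacobian is triangular, with eigenvalues

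$$
-2\chi d\qquad\text{and}\qquad 2\big[d_k(\chi+d-d_k)-c_k\chi d/s\big],\quad k\in\mathcal K\setminus\{2\pi/N\}.
$$

Since $d_k>d$ for these $k$, all eigenvalues are negative for small $\chi$. Fix such a $\chi$, and take $\delta$ small enough for Theorem 3.1 and for the bound on $e_j$.

For the delays (4.1), formula (3.2) gives $\Delta=\sigma(\Omega-\gamma)$. Therefore

$$
\frac{\mu}{\nu}=\frac{(a_2+b_2)(\Omega-\gamma)}{2a^2}.
$$

Let $(\gamma_1,\gamma_2)$ be the interval on which this ratio is within $\delta$ of $\hat\mu$, and put $\varepsilon=\nu=a^2g\rho$. The remaining conditions in (3.4) are $a^2g\rho<\delta$ and $a^2\rho>1/\delta$. They hold if $\sigma_0$ is small and $m_0$ is large. Theorem 3.1 now gives the required torus.

For the second assertion of (c), take $u=2\pi/N$. The function $\eta\mapsto H'(u-\eta)+H'(-u-\eta)$ has mean zero, so it has a zero $\eta_0$. The corresponding points $p_\pm$ are distinct modulo $2\pi$. We may thus perturb the derivatives of $H$ at them independently. Keeping $a_1+b_1=0$, an arbitrarily small perturbation makes $a$, then $a_2+b_2$, and then $s$ nonzero. By the implicit function theorem, the existence of such a critical wave is an open condition. Replacing $G$ by $-G$ reverses the signs of $\alpha$, $\beta$ and $s$. This proves (c).

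For (b), let $p_\pm$ be as in (H), and put $u_0=(p_+-p_-)/2$. At this pair, $\beta>0$ and $a_2+b_2\ne0$. By the implicit function theorem,

$$
H'(u-\eta)+H'(-u-\eta)=0
$$

has a smooth solution $\eta=\eta_0(u)$ near $u_0$, with $\eta_0(u_0)=-(p_++p_-)/2$. Choose $u_N\in\frac{2\pi}N\mathbb Z$ with $|u_N-u_0|\le\pi/N$. For large $N$, the pair $(u_N,\eta_0(u_N))$ is a critical wave, and its values of $\alpha$ and $\beta$ converge to those at $u_0$. Since $d_{2\pi/N}\to0$, formula (3.1) gives $s_{2\pi/N}\to3\beta>0$. The criterion in (c) applies.

For (a), openness follows from the same implicit equation with $u=u_0$ fixed and $H$ varied. Now let $p$ and $p'$ be critical points of $H$ with $|H''(p)|>|H''(p')|>0$. For small $v>0$, solve $H'(p_+)=v$ near $p$ and $H'(p_-)=-v$ near $p'$. These points satisfy (H), and the argument applies equally to $-H$. Finally, Morse functions are dense and have at least two critical points. A small local perturbation makes their values of $|H''|$ different. ∎

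**Remark 4.2.** Genericity in $H$ implies genericity in $G$, for any fixed oscillator. The linear map $G\mapsto H$ is continuous in $C^3$. It has a continuous right inverse, given by $G(X,X')=H(\Theta(X')-\Theta(X))F(X)$ cut off away from the cycle. Preimages of open dense sets are therefore open and dense.

## 5. Extension to short delays and many slow phases

We now turn to delays shorter than one period, the range considered in [1]. Take $(\hat\mu,\hat\nu)=(1,0)$. Fix a delay for which

$$
\varepsilon=\tfrac12(a_2+b_2)(\rho-\eta_0-2\pi m)
$$

is small and positive. For a suitable $m$, such delays form an open interval in $(0,2\pi)$. Conditions (3.4) then hold for all small $g$.

The equilibrium of (3.3) supported on one mode $l$ is $I_l^*=d_l/s_l$. Its eigenvalues are $-2d_l$ and $2(d_k-c_kd_l/s_l)$ for $k\ne l$. Theorem 3.1 gives the following test.

**Corollary 5.1.** *Suppose a critical wave has a mode $l\in\mathcal K$, $l<\pi$, with $s_l>0$ and $d_ks_l<c_kd_l$ for all $k\ne l$. Then, for each delay in an open subinterval of $(0,2\pi)$ and all sufficiently small $g$, the network has an attracting two-torus of the form (3.5). For $N=3$ the condition is $H'''(p_+)+H'''(p_-)>0$.*

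In large rings, many modes can coexist.

**Theorem 5.2.** *Suppose that $H'(p_0)=0$, $H''(p_0)\ne0$ and $H'''(p_0)>0$. For all large $N$ there is a critical wave with $u=2\pi/N$ and $\eta_0=-p_0+O(N^{-2})$. Assume that its ratio $\alpha/\beta$ avoids a finite set depending on $N$, specified in the proof. Then, for each delay in an open subinterval of $(0,2\pi)$ and all sufficiently small $g$, the network has an attracting torus of the form (3.5) and of dimension $M_N+1$, where*

$$
M_N\sim\Big(\frac{3N^2}{8\pi^2}\Big)^{1/3}\qquad(N\to\infty).
$$

*Proof.* Put $h=H'''(p_0)$. The equation $H'(p+u)+H'(p-u)=0$ is even in $u$ and has a solution $p=p_0+O(u^2)$. With $\eta_0=-p$,

$$
a=H''(p_0)u+O(u^3),\qquad a_2+b_2=2H''(p_0)+O(u^2),\qquad a_2-b_2=2hu+O(u^3).
$$

The wave is therefore critical, with $\alpha=h/2+O(N^{-2})$ and $\beta=h+O(N^{-2})$.

Write $c_k=c(d_k)$ and $\ell_k=s_k-c_k$. By (3.1),

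$$
\begin{aligned}
c(d)&=4\beta-2(\beta-\alpha)d=h(4-d)+O(N^{-2}),\\
\ell_k&=(\beta-\alpha)d_k-\beta=-h\cos k+O(N^{-2})\qquad(k<\pi),\\
\ell_\pi&=4\beta-\tfrac{16}3\alpha=\tfrac43h+O(N^{-2}).
\end{aligned}
$$

With $S=\sum_lI_l$, equation (3.3) reads

$$
\frac{dI_k}{d\tau}=2I_k\big(d_k-c(d_k)S-\ell_kI_k\big).
$$

*The equilibrium.* For large $N$, we have $\ell_k\ge h/3$ whenever $d_k\ge3$. Consider the equation

$$
\sum_{d_k>D}\frac{d_k-D}{\ell_k}=\frac{D}{4\beta},\qquad 3\le D\le4 .
\tag{5.1}
$$

The left side is continuous and nonincreasing, vanishes at $D=4$, and is of order $N$ for each fixed $D<4$. Hence there is a unique root, and it tends to $4$.

Write the root as $D=2+2\cos\kappa_N$, with $\kappa_N>0$ small. Comparison with an integral shows that the left side of (5.1) is

$$
(1+o(1))\frac{N}{2\pi h}\int_0^{\kappa_N}(\kappa_N^2-x^2)\,dx+O(\kappa_N^2).
$$

The right side tends to $1/h$, so $\kappa_N^3\sim3\pi/N$. In particular, $c(D)\sim h\kappa_N^2>0$. Define

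$$
I_k^*=\frac{4\beta(d_k-D)}{c(D)\,\ell_k}\quad\text{if }d_k>D,\qquad I_k^*=0\quad\text{otherwise}.
$$

By (5.1), $S=D/c(D)$. Hence $d_k-c(d_k)S=4\beta(d_k-D)/c(D)$, and $I^*$ is an equilibrium. Its number of nonzero components is $N\kappa_N/2\pi+O(1)$, which has the stated asymptotics.

*The excluded ratios.* Each $\ell_k/\beta$ is a strictly decreasing function of $\alpha/\beta$. Multiplying (5.1) by $\beta$ shows that $D$ is a strictly increasing function of this ratio. We exclude the finitely many ratios for which $D$ equals some $d_k$.

*Stability.* The modes with $d_k<D$ have the negative eigenvalues $8\beta(d_k-D)/c(D)$. On the remaining modes, the Jacobian has entries $-2I_k^*(\ell_k\delta_{kl}+c_k)$. An eigenvalue $2\lambda$ with $\operatorname{Re}\lambda\ge0$ would satisfy

$$
1+\sum_{d_k>D}\frac{c_k}{\ell_k+\lambda/I_k^*}=0 .
$$

The real part of $(\ell_k+\lambda/I_k^*)^{-1}$ lies in $(0,3/h]$. A coefficient $c_k$ can be negative only if $4-d_k=O(N^{-2})$. This happens for a bounded number of modes, and for them $|c_k|=O(N^{-2})$. The left side therefore has real part at least $1-O(N^{-2})$, a contradiction. So $I^*$ is linearly stable, and Theorem 3.1 applies. ∎

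## 6. Slow rhythms in an explicit inhibitory network

Consider the oscillator $\dot w=(1+i)w-|w|^2w$, with voltage $v=\operatorname{Re}w$. We couple the cells by threshold synapses of the type used in [1]. Each neighbor adds

$$
g\,\Gamma(v_l(t-\rho))\,(v_{\rm rev}-v_j)
$$

to $\dot v_j$. Here $v_{\rm rev}<-1$, so the synapses are inhibitory, and $\Gamma$ is a steep sigmoid with threshold $v_{\rm th}\in(-1,0)$.

On the cycle $v=\cos\phi$, and the voltage component of $Z$ is $-\sin\phi$. Writing $\Gamma(\cos\phi)=\sum_{q\ge0}\Gamma_q\cos q\phi$, we find

$$
H(\vartheta)=A(-\sin\vartheta+r\sin2\vartheta),\qquad A=\tfrac12|v_{\rm rev}|\Gamma_1,\qquad r=-\frac{\Gamma_2}{2|v_{\rm rev}|\Gamma_1}.
$$

In the step limit, $\Gamma_1>0$ and $\Gamma_2/\Gamma_1=v_{\rm th}$. Thus $A>0$ and $0<r<1/2$ for all sufficiently steep sigmoids.

At $p_-=0$ we have $H'=-A(1-2r)$ and $H''=0$. On $(\pi/2,\pi)$,

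$$
H''=A\sin\vartheta\,(1-8r\cos\vartheta)>0,
$$

and $H'$ increases from $-2Ar$ to $A(1+2r)$. This interval therefore contains a point $p_+$ with $H'(p_+)=A(1-2r)$, so (H) holds. It also contains a zero $p_0$ of $H'$, at which $H'''(p_0)=-3A\cos p_0>0$. Both Theorem 4.1(b) and Theorem 5.2 apply.

For three cells the local behavior is the opposite. Here $H(p+\frac{2\pi}3)+H(p-\frac{2\pi}3)=-H(p)$. The critical lags thus correspond to the two zeros $\pm p_0$ of $H'$, and $4\alpha=-H'''(p_0)<0$ at both. The Hopf bifurcations of the three-cell traveling waves are subcritical, although large rings of the same cells have attracting rhythms of small amplitude.

## 7. Discussion

Theorem 4.1 proves the genericity proposed in [1] for all sufficiently large rings, and does so for the delay equation itself. It applies to inhibitory and excitatory coupling alike. Theorem 3.1 gives the delays, amplitudes and frequencies of the rhythms in terms of $H$ and its first three derivatives at two points. Theorem 5.2 shows that the number of slow phases on one attractor can grow without bound with the ring size.

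The results have limits. Theorem 4.1 needs delays of at least about $m_0$ periods, and its constants depend on the model and on $N$. For delays below one period, Section 5 requires sign conditions. We have not evaluated the hypotheses for the three models of [1], whose interaction functions are known only numerically. We also do not claim that the flow on the tori is quasiperiodic, since their frequencies may resonate.

Finally, our rhythms lie close to traveling waves. The large cycles found in [1], which arise in heteroclinic and fold bifurcations, are outside this analysis. Section 6 shows that the local criterion can fail for $N=3$. Whether a generic three-cell network, with a prescribed sign of coupling, always has an attracting slow rhythm at some delay is not settled here.

## Appendix A. Proof of Proposition 2.1

Near the cycle, use the asymptotic phase and a transverse coordinate that vanishes on the cycle. With the superscript $\rho$ denoting evaluation at time $t-\rho$, the network becomes

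$$
\dot\theta=\mathbf 1+gf(\theta,y,\theta^\rho,y^\rho),\qquad
\dot y=A(\theta)y+b(\theta,y)+g\,e(\theta,y,\theta^\rho,y^\rho),
\tag{A.1}
$$

where $b=O(|y|^2)$. Choosing the transverse frame orthonormal for a periodic Lyapunov inner product, we have $y\cdot A(\theta)y\le-2\kappa|y|^2$ for some $\kappa>0$. All functions in (A.1) are smooth and equivariant under cyclic shifts. We write $\|\cdot\|_r$ for the norm of $W^{r,\infty}(\mathbb T^N)$. Constants denoted by $C$ do not depend on $g$ or $\rho$.

*Existence.* We seek a graph $y=Y(\theta)$ carrying a flow $\dot\theta=\mathbf 1+gV(\theta)$. Given $(V,Y)$, let $\varphi^s$ be this flow. Let $U(s,\theta)$ be the solution operator of $\dot y=A(\varphi^t\theta)y$ from time $s\le0$ to time $0$. Abbreviate

$$
[\theta]=\big(\theta,Y(\theta),\varphi^{-\rho}\theta,Y(\varphi^{-\rho}\theta)\big),
$$

and define

$$
\tilde V(\theta)=f[\theta],\qquad
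\tilde Y(\theta)=\int_{-\infty}^0U(s,\theta)\,\big(b(\cdot,Y)+g\,e[\cdot]\big)(\varphi^s\theta)\,ds .
$$

At a fixed point of $(V,Y)\mapsto(\tilde V,\tilde Y)$, every curve $(\varphi^t\theta,Y(\varphi^t\theta))$ solves (A.1). The histories of these solutions form $\mathcal M$.

Let $\mathcal B$ be the set of shift-equivariant pairs with $\|V\|_8\le L$ and $\|Y\|_8\le Kg$. It is complete in the uniform norm. For small $g$ and $s\le0$, the variational equations and Gronwall's inequality give

$$
\|\varphi^s-\mathrm{id}-s\mathbf 1\|_8\le C_Lg|s|e^{C_Lg|s|},\qquad \|U(s,\cdot)\|_8\le C_Le^{-\kappa|s|}.
\tag{A.2}
$$

For the second bound, note that $|U|\le e^{-2\kappa|s|}$. Differentiation costs at most a polynomial in $|s|$ times $e^{C_Lg|s|}$.

Put $V^0(\theta)=f(\theta,0,\theta-\rho\mathbf 1,0)$. If $\sigma$ and $Kg$ are small, (A.2) implies

$$
\|\tilde V-V^0\|_8\le C_{L,K}(g+\sigma),\qquad \|\tilde Y\|_8\le C'_L(g+K^2g^2).
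\tag{A.3}
$$

Choose $L=1+\sup_\rho\|V^0\|_8$ and $K=2C_L'$. Then $\mathcal B$ is mapped into itself when $g$ and $\sigma$ are small.

Take two pairs in $\mathcal B$ at uniform distances $\delta V$ and $\delta Y$. Their flows differ by at most $Cg|s|e^{Cg|s|}\delta V$. Their operators $U$ differ by at most $Cge^{-\kappa|s|}\delta V$. Hence

$$
\delta\tilde V\le C(\sigma\,\delta V+\delta Y),\qquad \delta\tilde Y\le Cg(\delta V+\delta Y).
$$

In the metric $\delta V+g^{-1/2}\delta Y$, the Lipschitz constant is at most $C(\sigma+\sqrt g)<1$. This gives the fixed point.

*Expansion.* Let a bar denote the average over the translations $\theta\mapsto\theta+s\mathbf 1$. By the definition of $H$, the average of $f_j(\theta+s\mathbf 1,0,\theta'+s\mathbf 1,0)$ over $s$ is $\sum_{l=j\pm1}H(\theta_l'-\theta_j)$. In particular, $\bar V^0=P^0$, and periodicity gives

$$
\int_{-\rho}^0V^0(\theta+s\mathbf 1)\,ds=\rho P^0(\theta)+O(1),
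$$

uniformly in $\rho$. By (A.2) and (A.3), $V(\varphi^s\theta)=V^0(\theta+s\mathbf 1)+O(g+\sigma)$ for $-\rho\le s\le0$. Therefore, in $\|\cdot\|_7$,

$$
\varphi^{-\rho}\theta=\theta-\rho\mathbf 1-g\int_{-\rho}^0V(\varphi^s\theta)\,ds
=\theta-\rho\mathbf 1-\sigma P^0(\theta)+O(g+\sigma^2).
$$

Insert this in $V=f[\theta]$ and use $Y=O(g)$. Since $P^0$ is translation invariant, averaging yields $\bar V=P+O(g+\sigma^2)$.

Let $W$ be the solution of $DW\cdot\mathbf 1=V-\bar V$ with $\bar W=0$. The substitution $\theta\mapsto\theta+gW(\theta)$ turns the vector field into $\mathbf 1+g\bar V+g^2V_2$, with $\|V_2\|_7\le C$. A second substitution of the same kind gives $\mathbf 1+g\bar V+g^2\bar V_2+O(g^3)$ in $\|\cdot\|_6$. Both substitutions commute with cyclic shifts. This is (2.2), with $R_1=\bar V-P+g\bar V_2$.

*Attraction.* Return to the coordinates of (A.1). For a solution near $\mathcal M$, put

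$$
v=y-Y(\theta),\qquad w=\dot\theta-\mathbf 1-gV(\theta).
$$

For $t\ge\rho$, let $v^*$ and $w^*$ be the maxima of $|v|$ and $|w|$ on $[t-\rho,t]$. Gronwall's inequality gives $|\theta(t-\rho)-\varphi^{-\rho}\theta(t)|\le C\rho w^*$. Subtract the equations satisfied on $\mathcal M$ from (A.1). As long as $v^*\le g$, we obtain

$$
|w|\le C(gv^*+\sigma w^*),\qquad \frac{d|v|}{dt}\le-\kappa|v|+C(gv^*+\sigma w^*).
\tag{A.4}
$$

Let $\lambda=\min(\kappa/2,1/\rho)$ and $E(t)=E_0e^{-\lambda(t-\rho)}$, with $0<E_0<g/3$. If the initial history is close enough to $\mathcal M$, then $|v|,|w|<E_0$ on $[0,\rho]$, by continuous dependence.

Suppose that $\max(|v|,|w|)$ first reaches $E$ at a time $t>\rho$. At that time $v^*,w^*\le3E$. For small $g+\sigma$, the first inequality in (A.4) gives $|w|<E$. Thus $|v|=E$, and the second inequality gives $d|v|/dt<-\lambda E$. This contradicts the choice of $t$. Hence $|v|,|w|<E$ for all $t\ge0$.

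It follows that the history of the solution approaches $\mathcal M$ exponentially. Moreover, $\theta(t)$ solves the reduced equation with a forcing $w$ that is uniformly small and tends to zero. A compact asymptotically stable set of the reduced equation has a smooth strict Lyapunov function. That function still decreases along $\theta(t)$ outside a neighborhood of the set, and this neighborhood shrinks to the set as $|w|\to0$. Solutions that start near the set therefore stay near it and converge to it. ∎
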